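\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Symmetries of Order Three of Exotic $106$-Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an exotic $106$-sphere representing the $3$-primary Kervaire element has a diffeomorphism of order three, and that the fixed set of every such diffeomorphism has dimension exactly $52$. This solves the existence problem of Kuhn, Quigley, and Wang, and both of its refinements, for $C_3$ in this dimension. The problem for general dimensions remains open.
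\end{abstract}

\maketitle

\section{Introduction}
Our main theorem concerns the group $\Theta_{106}$ of homotopy $106$-spheres.

\begin{theorem}\label{main}
Let $\Sigma\in\Theta_{106}$ have order divisible by $3$, and let $V$ be a nontrivial real representation of $C_3$ of dimension $106$. Then $V$ is the tangent representation at a fixed point of a smooth $C_3$-action on $\Sigma$ if and only if
\[\dim V^{C_3}=52.\]
In that case the action can be chosen equivariantly homeomorphic to $S^V$.
\end{theorem}

Hsiang and Hsiang \cite{HH} asked whether every exotic sphere has a faithful smooth circle action. Kuhn, Quigley, and Wang \cite{KQW} study the corresponding open problem for $C_p$, with $p$ odd, and pose two refinements. For which pairs $(\Sigma,V)$ is there an action with tangent representation $V$? For which is there one equivariantly homeomorphic to $S^V$? If the order of $\Sigma$ is prime to $p$, every nontrivial $V$ occurs in both senses (\cite{KQW}, Proposition 1.1). Theorem \ref{main} therefore answers all three questions for $C_3$ in dimension $106$.

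In \cite{KQW} the possible fixed set dimensions for $C_3$ are determined through dimension $20$. Actions are constructed there for $p\ge5$ below dimension $2p^3-2p^2+2p-5$, and on almost all members of any $v_n$-periodic family. In the other direction, building on Schultz \cite{Sch}, products with $\alpha_1$ are used to force the codimension of the fixed set to be divisible by $2p$. The restriction in Theorem \ref{main} is much stronger, since only one of the $53$ even codimensions occurs. We know of no earlier exotic sphere on which the dimension of the fixed set is forced in this way.

By Ravenel's computation (\cite{Rav}, Chapter 7 and Table A3.4), the $3$-component of $\pi_{106}S^0$ is $\Z/3$. Its generator $\theta$ is represented by $\beta_{9/9}\pm\beta_7$, and is detected in the Adams spectral sequence by the Kervaire class $b_2$. Let $\lambda$ be the standard complex character of $C_3$. The results of \cite{KQW} reduce Theorem \ref{main} to the following.

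\begin{theorem}\label{homotopy}
For $1\le N\le53$, the element $\theta$ is in the image of
\[\res\colon\pi^{C_3}_{106-2N+N\lambda}(S^0)_{(3)}\to\pi_{106}(S^0)_{(3)}\]
if and only if $N=27$.
\end{theorem}

Larger groups are constrained as a result.

\begin{corollary}\label{groups}
Let $\Sigma$ be as in Theorem \ref{main}. If a finite group $G$ of exponent $3$ acts smoothly and faithfully on $\Sigma$, then $|G|$ divides $81$, and the tangent representation at each fixed point is $\R^{25}\oplus\R[G]^{81/|G|}$. A compact Lie group acting smoothly and faithfully on $\Sigma$ has rank at most $4$.
\end{corollary}

Here is an outline of the proof. Products with $b_2$ force $9\mid N$. If $27\nmid N$, a relation among reduced powers shows that the geometric fixed points of a lift of $\theta$ would be nonzero of Adams filtration at most two, and there is no such element in the relevant stems.

For existence we start, as in (\cite{KQW}, Theorem G), from the Kahn--Priddy theorem, which makes $\theta$ a boundary in the Tate spectral sequence. We must move this boundary from $N=0$ to $N=27$. James periodicity is far too short for that, and even the mod $3$ periodicity we construct covers only $76$ of the $109$ cells involved. On the remaining cells we prove a finite form of the Segal conjecture. It identifies the source of the boundary there with a multiple of the square of the periodicity class, and the Leibniz rule then moves it.

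\begin{remark}
We do not settle the existence problem for $C_p$ in all dimensions, nor the question of Hsiang and Hsiang. In particular, we do not decide whether the spheres in Theorem \ref{main} admit circle actions. The theorem does show that a faithful one must have exactly $27$ weights prime to $3$ at each fix point.
\end{remark}

\subsection*{Summary} Section \ref{sec2} excludes every $N\neq27$. Section \ref{sec3} constructs the lift for $N=27$ and deduces the geometric statements.

\subsection*{Notation and Conventions} Spectra are localized at $3$ and $H^*$ has coefficients in $\F_3$. We write $\A$ for the Steenrod algebra and $\cP\subset\A$ for the subalgebra of reduced powers. The spectrum $L_{2a}^\infty$ is the Thom spectrum of $a\lambda$ over $BC_3$, and $L_i^j$ is the stunted lens spectrum with one cell in each dimension from $i$ to $j$. Its cohomology has a basis of classes $x^m$ and $yx^m$, where $|y|=1$ and $x=\beta y$. The reduced powers act by
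\[P^a(x^m)=\tbinom ma x^{m+2a},\qquad P^a(yx^m)=\tbinom ma yx^{m+2a}.\]

\section{Obstructions to Equivariant Lifts}\label{sec2}
\subsection{Short differentials} We first record what we need from \cite{KQW}, specialized to $p=3$. For even $n\ge6$, the Pontryagin--Thom construction identifies the $3$-components of $\Theta_n$ and $\pi_nS^0$.

\begin{theorem}[\cite{KQW}, Theorems A, B and C]\label{KQW}
Let $n\ge6$ be even, let $\Sigma\in\Theta_n$ correspond to $z\in\pi_nS^0$, and let $V=\R^k\oplus N\lambda$ have dimension $n$, with $N\ge1$.
\begin{enumerate}
\item If $V$ is the tangent representation at a fixed point of a smooth $C_3$-action on $\Sigma$, then $z$ is in the image of $\res\colon\pi_V^{C_3}S^0\to\pi_nS^0$.
\item If $z$ is in this image and $4<2k<n-1$, then $\Sigma$ has a smooth action equivariantly homeomorphic to $S^V$.
\item The element $z$ is in this image if and only if it extends from the bottom cell to a map $\Sigma^kL_{2N}^\infty\to S^0$.
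\end{enumerate}
\end{theorem}

Part (1) has no exceptional case at the prime $3$. Part (3) rests on the Segal conjecture. Write $H^{s,w}=\Ext_{\cP}^{s,4w}(\F_3,\F_3)$ and call $w$ the weight. We have the usual classes $h_j\in H^{1,3^j}$ and $b_j\in H^{2,3^{j+1}}$, which are restricted from $\A$.

\begin{lemma}\label{ext}
The groups $H^{2,2}$ and $H^{2,29}$ vanish, $H^{2,3}$ is spanned by $b_0$, and $H^{2,28}$ is spanned by $h_0h_3$. Moreover $h_0b_2\ne0$, and $h_1b_2$ and $h_3b_0$ are linearly independent.
\end{lemma}
\begin{proof}
The May spectral sequence (\cite{Rav}, Section 3.2) has
\[E_1=\Lambda(h_{i,j})\otimes\F_3[b_{i,j}],\qquad i\ge1,\ j\ge0.\]
Here $h_{i,j}$ has weight $3^j(3^i-1)/2$, and $b_{i,j}$ has three times that weight. Through weight $30$, the exterior generators have weights $1,3,4,9,12,13,27$ and the polynomial generators have weights $3,9,12,27$. So in homological degree two, the only monomials in weights $2,3,28,29,30$ are $b_0$, $h_0h_3$ and $h_1h_3$. These are permanent cycles. Hence no differential hits homological degree three in weight $28$ or $30$, and the lemma follows.
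\end{proof}

\begin{proposition}\label{nine}
If $\theta$ extends over $\Sigma^{106-2N}L_{2N}^\infty$, then $9\mid N$.
\end{proposition}
\begin{proof}
Put $K=\Sigma^{-2N}L_{2N}^{2N+12}$, and let $f\colon\Sigma^{106}K\to S^0$ extend $\theta$. The cofiber of $f$ has cells in dimension $0$ and in dimensions $107$ to $119$. Of the generators $\beta,P^{3^i}$ of $\A$, only $P^{27}$ could act nontrivially on its bottom class. The $1$-skeleton of $K$ is $S^0\vee S^1$, so this would give an element of $\pi_{107}S^0$ of mod $3$ Hopf invariant one, contrary to \cite{Liu}. Thus $f$ has Adams filtration two, and $b_2$ lifts to $\Ext_\A^{2,108}(\F_3,H^*K)$.

Restricting to $\cP$, we find that $b_2$ lifts to $\Ext_\cP^{2,108}(\F_3,W)$. Here $W$ is the summand with basis $x^N,x^{N+2},x^{N+4},x^{N+6}$, in degrees $0,4,8,12$. If $3\nmid N$, then $P^1x^N\ne0$, and the lift gives $h_0b_2=0$. This contradicts Lemma \ref{ext}.

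Suppose that $3\mid N$ and $9\nmid N$. Then $P^1x^N=P^2x^N=0$ and $P^3x^N\neq0$. Let $W'\subset W$ be the part in positive degrees. The obstruction to lifting $b_2$ is the image of $\pm h_1b_2$ under the inclusion $\Sigma^{12}\F_3\to W'$. So $h_1b_2$ lies in the image of the connecting map
\[\delta\colon\Ext_\cP^{2,108}(\F_3,W'')\to H^{3,30},\qquad W''=W'/\Sigma^{12}\F_3.\]
Since $H^{2,29}=0$, the source injects into $H^{2,28}$. Since $H^{2,2}=0$, the class $h_0$ lifts to some $\xi\in\Ext^{1,0}_\cP(\F_3,W'')$. The source of $\delta$ is therefore spanned by $h_3\xi$, and its image lies in $h_3H^{2,3}=\F_3\{h_3b_0\}$. This contradicts Lemma \ref{ext} again.
\end{proof}

\subsection{Fixed points and Adams filtration} The next lemma is the standard link between equivariant stems and Mahowald invariants; compare \cite{BG,Sto}.

\begin{lemma}\label{fixed}
Let $N\ge1$ and $k=106-2N$. If $\theta$ is restricted from $\pi^{C_3}_{k+N\lambda}S^0$, then
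\[S^{k-1}\xrightarrow{\ \theta\ }S^{-2N-1}\xrightarrow{\ i\ }L_{-2N-1}^\infty\]
factors through a map $S^{k-1}\to S^{-1}$. Here $i$ is the inclusion of the bottom cell.
\end{lemma}
\begin{proof}
Let $X$ be the fiber of $S^{-N\lambda}\to F(C_{3+},S^{-N\lambda})$. On fixed points this map induces $\res$. So $\theta$ is killed by the connecting map $S^{-2N-1}\to X^{C_3}$.

The cofiber of $C_{3+}\to S^0$ is the $1$-skeleton of $S^\lambda$. Dualizing, we see that $X$ is obtained from $S^{-(N+1)\lambda}$ by collapsing its bottom free cell. Hence $X_{hC_3}\simeq L_{-2N-1}^\infty$. The connecting map is $i$ followed by $X_{hC_3}\to X^{C_3}$, and the cofiber of this last map is $\Phi^{C_3}X\simeq S^0$. Exactness gives the factorization.
\end{proof}

\begin{lemma}\label{relation}
If $N\equiv9$ or $18\pmod{27}$, then $i\circ\theta$ is nonzero and has Adams filtration exactly two.
\end{lemma}
\begin{proof}
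Let $M=H^*(\Sigma^{2N+1}L_{-2N-1}^\infty)$, and let $\epsilon\colon M\to\F_3$ be induced by $i$. The degree $107$ part of $M$ is in the image of $\beta$, so no Adams differential can hit $\epsilon^*b_2$. It is enough to show that $\epsilon^*b_2$ is nonzero in $\Ext_\cP(M,\F_3)$.

Put $e=-N-1$, so that $e\equiv17$ or $8\pmod{27}$. Put $u_r=yx^{e+2r}\in M^{4r}$. Then
\[P^au_r=\tbinom{e+2r}{a}u_{r+a},\]
and for $a<27$ the coefficient depends only on $e$ modulo $27$. Up to sign, $b_2$ is represented by a cocycle $B$ with $B(P^a,P^{27-a})=\frac13\binom{27}{a}$. This is nonzero modulo $3$ exactly for $a=9,18$. If $\epsilon^*b_2=0$, there is a linear functional $\phi$ with
\begin{equation}\label{cob}
\phi(ab\otimes m)-\phi(a\otimes bm)=B(a,b)\,\epsilon(m)
\end{equation}
for all $m\in M$ and all $a,b\in\cP$ of positive degree.

Milnor's product formula \cite{Mil} reads
\[P^aP^b=\sum_t\binom{a+b-4t}{a-3t}P(a+b-4t,t),\]
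where $0\le t\le\min(a/3,b)$. With $R_t=P(27-4t,t)$, it gives
\[P^9P^{18}=R_3,\qquad P^{12}P^{15}=2R_1+2R_3+R_4,\qquad P^{14}P^{13}=2R_1+R_4.\]
Hence $P^9P^{18}+P^{12}P^{15}-P^{14}P^{13}=0$. Since $P^{18}u_0=0$, equation \eqref{cob} yields
\begin{equation}\label{nonzero}
\phi(P^{12}\otimes P^{15}u_0)-\phi(P^{14}\otimes P^{13}u_0)\neq0.
\end{equation}
If $e\equiv8$, then $P^{15}u_0=P^{13}u_0=0$, a contradiction.

Suppose that $e\equiv17$. For $r>0$ we have $\phi(ab\otimes u_r)=\phi(a\otimes bu_r)$. The product formula gives
\begin{gather*}
P^{14}=P^2P^{12},\qquad P^2P^1=0,\qquad P^4=P^1P^3,\\
P^{12}=P^3P^9+P^4P^8,\qquad P^3P^6=-P^4P^5,
\end{gather*}
and in $M$ we have
\[P^1u_{24}=-u_{25},\qquad P^8u_{15}=0,\qquad P^6u_{18}=u_{24},\qquad P^3u_{23}=0.\]
So $\phi(P^{14}\otimes u_{13})$ is a multiple of $\phi(P^2\otimes u_{25})=-\phi(P^2P^1\otimes u_{24})=0$. Similarly, $\phi(P^{12}\otimes u_{15})$ is a multiple of
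\[\phi(P^3\otimes u_{24})=\phi(P^3P^6\otimes u_{18})=-\phi(P^4\otimes P^5u_{18}).\]
This in turn is a multiple of $\phi(P^4\otimes u_{23})=\phi(P^1\otimes P^3u_{23})=0$. Both terms of \eqref{nonzero} vanish, a contradiction.
\end{proof}

\begin{proposition}\label{necessary}
If $1\le N\le53$ and $\theta$ is restricted from $\pi^{C_3}_{106-2N+N\lambda}S^0$, then $N=27$.
\end{proposition}
\begin{proof}
Otherwise $N\in\{9,18,36,45\}$ by Proposition \ref{nine}. Lemmas \ref{fixed} and \ref{relation} then give a nonzero element of Adams filtration at most two in one of the stems $88$, $70$, $34$, $16$.

By \cite{Liu}, in positive even stems $\Ext^{s}_\A(\F_3,\F_3)$ vanishes for $s\le1$. For $s=2$ it is spanned there by $h_ih_j$ (with $j\ge i+2$), $g_i$, $k_i$ and $b_i$. These lie in stems $4w-2$, for $w=3^i+3^j$, $5\cdot3^i$, $7\cdot3^i$ and $3^{i+1}$ respectively. The only one in our four stems is $b_1$, in stem $34$. It supports Toda's nonzero differential $d_5b_1=\pm h_0b_0^3$ \cite{Toda}.
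\end{proof}

\section{Periodicity and the Kahn--Priddy Theorem}\label{sec3}
We now extend $\theta$ over $\Sigma^{52}L_{54}^\infty$. Throughout, $R=S^0/3$. This spectrum has a unital, homotopy commutative multiplication. It is not associative, and we never use associativity.

\subsection{Vanishing lines} In this section $\Ext(W)$ denotes $\Ext_{BP_*BP}(BP_*,W)$, and $I=(3,v_1,v_2,\dots)$.

\begin{definition}
A \emph{block in degree $d$} is a comodule $W$ that is free over $BP_*/3$ and satisfies $W/IW\cong\Sigma^d\F_3\{1,t_1,t_1^2\}$ as a comodule over $\F_3[t_1,t_2,\dots]$.
\end{definition}

The following estimates are standard; see (\cite{Rav}, Chapter 7).

\begin{lemma}\label{vanish}
Let $W$ be a comodule killed by $3$ and concentrated in degrees at least $d$. Then $\Ext^{s,t}(W)=0$ for $t-d<6s-2$. If $W$ is a block in degree $d$, then $\Ext^{s,t}(W)=0$ for $t-d<18s-8$.
\end{lemma}
\begin{proof}
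Filter by powers of $I$, and then by degree; for a block, apply the degree filtration to the coefficients only. This reduces us to $\Ext$ over $\F_3[t_1,t_2,\dots]$ of $\F_3$ in the first case, and of $\F_3\{1,t_1,t_1^2\}$ in the second.

In the May $E_1$-term, every generator has $t\ge6s$ except the exterior class $h_{1,0}$, which has $t=4$. In the second case the generators $h_{1,0}$ and $b_{1,0}$ are absent. The others have $t\ge18s$, except the exterior classes $h_{1,1}$ and $h_{2,0}$, which have $t=12$ and $t=16$.
\end{proof}

Let $O=(BP_*/3)[[x]]$, where $x$ is now the $BP$ Euler class of $\lambda$, in homological degree $-2$. Then $BP_*F(\CP_a^{b-1},R)=x^aO/x^bO$. The action of $P^1$ shows that for $m\equiv2\pmod3$, the classes $x^m,x^{m+2},x^{m+4}$ span a subquotient that is a block in degree $-2(m+4)$.

\subsection{The Tate filtration} For $a\le b\le\infty$, set
\[F[a,b)=F(L_{2a}^{2b-1},R).\]
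These are the subquotients of the multiplicative filtration $F[a,\infty)=(R\wedge S^{-a\lambda})^{hC_3}$ of $R^{tC_3}$; see \cite{GM}. There are structure maps $\eta\colon F[a,b)\to F[a',b')$ for $a'\le a$ and $b'\le b$. There are also cofiber sequences
\[F[b,c)\to F[a,c)\to F[a,b)\xrightarrow{\ \partial\ }\Sigma F[b,c).\]
The \emph{leading coefficient} of a class in $\pi_mF[a,b)$ is its restriction to the bottom cell, which lies in $\pi_{m+2a}R$. We use the following standard structure.
\begin{enumerate}
\item For $b-a\le\ell$ there is a cup product
\[\pi_*F[c,c+\ell)\otimes\pi_*F[a,b)\to\pi_*F[a+c,b+c),\]
natural for the maps $\eta$ in the second variable. On intervals of length $\ell$ it is graded commutative, and $\partial\colon\pi_*F[a,a+\ell)\to\pi_{*-1}F[a+\ell,a+2\ell)$ obeys the Leibniz rule.
\item The transfer of $1\in\pi_0R$ from the trivial group is a class $\tr_a\in\pi_{-2a}F[a,\infty)$. If $z\in\pi_{-2c}F[c,c+\ell)$ has leading coefficient $1$, then $z\cdot\tr_a=\tr_{a+c}$ on intervals of length $\ell$, by Frobenius reciprocity.
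\item Complex conjugation gives an involution compatible with all of the above. It acts by $(-1)^m$ on the cell of dimension $2m$. A superscript $+$ denotes the invariant part, and all eigenspaces are natural summands.
\end{enumerate}

\begin{proposition}\label{period}
There is an anti-invariant class $v\in\pi_{54}F[-27,11)$ with leading coefficient $1$.
\end{proposition}
\begin{proof}
It suffices to find such a class for $F(\CP_{-27}^{10},R)$ and pull it back. The anti-invariant summand of this spectrum has $BP$-homology free over $BP_*/3$ on $x^{-27},x^{-25},\dots,x^9$. The coaction multiplies $x$ by a series congruent to $1$ modulo $x^2$. We are in characteristic $3$, so it multiplies $x^{-27}$ by a series congruent to $1$ modulo $x^{54}$. Thus $x^{-27}$ is primitive.

By sparseness, an Adams--Novikov differential on $x^{-27}$ lands in $\Ext^{s,53+s}$ with $s\ge5$. Our comodule is built from a copy of $BP_*/3$ in degree $54$ and blocks in degrees $42,30,\dots,-18$. For $s\ge5$ we have $s-1<6s-2$ and $s+71<18s-8$. These groups therefore vanish by Lemma \ref{vanish}.
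\end{proof}

Since $v$ is a Thom class, multiplication by it is an isomorphism
\[\mu\colon\pi_mF[a,b)\to\pi_{m+54}F[a-27,b-27)\qquad(b-a\le38).\]
It commutes with $\eta$ and preserves leading coefficients. The next proposition is our finite form of the Segal conjecture.

\begin{proposition}\label{segal}
The image of $\pi_0F[0,38)^+\to\pi_0F[0,17)$ is spanned by $1$ and $\tr_0$.
\end{proposition}
\begin{proof}
The lens space $L_0^{2m-1}$ is the circle bundle of $\lambda^{\otimes3}$ over $\CP^{m-1}$. Let $T$ be the Thom class of this line bundle, of degree $-2$. The Gysin sequence gives
\[BP_*F[0,m)=Q_m\oplus\Sigma K_m,\]
where $Q_m$ and $K_m$ are the cokernel and kernel of the map $T\cdot O/x^m\to O/x^m$ sending $T$ to $[3](x)$. Since $[3](x)=v_1x^3+\cdots$, we have
\[Q_m=O/([3](x),x^m),\qquad K_m=Tx^{m-3}O/x^m.\]
Conjugation negates $x$ and $T$, so $Q_m^+$ and $K_m^+$ are the parts in degrees divisible by $4$. In stem zero, the invariant part of the Adams--Novikov $E_2$-term thus consists of
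\[\Ext^{s,s}(Q_m^+)\ \text{ for } s\equiv0,\qquad\Ext^{s,s-1}(K_m^+)\ \text{ for } s\equiv1\pmod4.\]
Let $\tau\in\pi_0F[0,38)^+$. We restrict it to $m=22$, $19$ and $17$ in turn.

\emph{The case $m=22$.} Modulo $x^{22}$, the series $[3](x)$ is a unit times $x^3(v_1+v_2x^6)$. Put $w=v_2x^8$. The degree zero part of $Q_{22}$ is spanned by $1$, $v_1x^2+w$, $w$ and $w^2$. The first two are the Hurewicz images of $1$ and $\tr_0$, because the transfer of $1$ is $[3](x)/x$ \cite{Qui}. After subtracting multiples of these, we may assume that $\tau$ has Hurewicz image $c_1w+c_2w^2$.

The $x$-adic graded pieces of $Q_{22}$ are $BP_*/(3,v_1)\cdot x^j$ for $3\le j<22$. The operation $r_1$ dual to $t_1$ is a derivation, with $r_1(x)=\pm x^3+\cdots$ and $r_1(v_2)\in(3,v_1)$. Also $v_1x^8=-v_2x^{14}$ in $Q_{22}$. Hence $r_1(w)$ and $r_1(w^2)$ have the nonzero leading terms $\pm v_2x^{10}$ and $\pm v_2^2x^{18}$. As $r_1$ kills Hurewicz images, $c_1=c_2=0$. So $\tau$ has positive filtration in $\pi_0F[0,22)$.

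\emph{The case $m=19$.} The map $K_{22}\to K_{19}$ is zero, so $\tau$ has filtration at least $4$ in $\pi_0F[0,19)$. Consider the exact sequence
\[0\to(T\cdot O/x^{16})^+\to(O/x^{19})^+\to Q_{19}^+\to0.\]
The middle term is built from $BP_*/3$ and blocks in degrees $-12,-24,-36$. The class $T$ is primitive modulo $I$. So the left term is built from copies of $BP_*/3$ on $Tx$ and $Tx^3$, and from blocks in degrees $-20$ and $-32$. By Lemma \ref{vanish}, $\Ext^{4,4}$ of the middle term and $\Ext^{5,4}$ of the left term vanish. Thus $\Ext^{4,4}(Q_{19}^+)=0$, and $\tau$ has filtration at least $5$.

\emph{The case $m=17$.} The module $K_{19}^+$ is generated by $Tx^{17}$, which maps to zero in $K_{17}$. So $\tau$ has filtration at least $8$ in $\pi_0F[0,17)$. Now $Q_{17}$ and $K_{17}$ lie in degrees at least $-32$ and $-34$ respectively, and $s+33<6s-2$ for $s\ge8$. By Lemma \ref{vanish}, $\tau$ restricts to zero.
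\end{proof}

\subsection{Proofs of the main results}

\begin{proposition}\label{exists}
The element $\theta$ extends over $\Sigma^{52}L_{54}^\infty$.
\end{proposition}
\begin{proof}
Since $3\theta=0$, we may choose $\tilde\theta\in\pi_{107}R$ with Bockstein $\theta$. It suffices to find a class in $\pi_{53}F[27,\infty)$ with leading coefficient $\tilde\theta$.

By duality, $F[-M,0)\simeq\Sigma L_0^{2M-1}\wedge R$, and $\partial$ followed by the leading coefficient is the transfer. The transfer $QBC_3\to Q_0S^0$ has a section after localization at $3$ \cite{KP}, so it is onto on mod $3$ homotopy groups in degree $107$. For large $M$, there is therefore a class $t\in\pi_{108}F[-M,0)$ such that
\[z=\partial t\in\pi_{107}F[0,1)\]
has leading coefficient $\tilde\theta$. The spectrum $F[-M,-54)$ has no homotopy below degree $109$, so we may take $M=54$. By averaging, we may take $t$ to be invariant.

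Restrict $t$ to $F[-54,-16)$ and apply $\mu^{-2}$. This gives an element of $\pi_0F[0,38)^+$. By Proposition \ref{segal}, there are integers $c,c'$ such that
\[t=c\,v^2+c'\tr_{-54}\quad\text{in }\pi_{108}F[-54,-37).\]
The class $\tr_{-54}$ comes from $F[-54,\infty)$, so subtracting a multiple of it from $t$ does not change $z$. We may thus assume that $c'=0$.

Apply the connecting map to $\pi_{107}F[-37,1)$. By naturality and the Leibniz rule,
\[\eta(z)=c\,\eta\big(\partial(v^2)\big)=2c\,\eta(v\cdot\partial v),\]
where $\partial v\in\pi_{53}F[11,49)$. The interval $[-37,1)$ has length $38$, so we may apply $\mu^{-1}$. This gives
\[\eta(\mu^{-1}z)=2c\,\eta(\partial v)\quad\text{in }\pi_{53}F[-10,28).\]
By exactness, $\partial v$ maps to zero in $\pi_{53}F[-27,28)$. Hence so does $\mu^{-1}z\in\pi_{53}F[27,28)$. It is therefore the boundary of a class in $\pi_{54}F[-27,27)$, and so it lifts to $\pi_{53}F[27,\infty)$. Its leading coefficient is $\tilde\theta$.
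\end{proof}

\begin{proof}[Proof of Theorems \ref{homotopy} and \ref{main}]
Propositions \ref{necessary} and \ref{exists}, with Theorem \ref{KQW}(3), prove Theorem \ref{homotopy}. A sphere $\Sigma$ of order divisible by $3$ corresponds to $\pm\theta$. Every nontrivial $V$ has the form $\R^{106-2N}\oplus N\lambda$ with $1\le N\le53$. If $V$ occurs at a fixed point, then $N=27$ by Theorem \ref{KQW}(1). Conversely, $4<2\cdot52<105$, so Theorem \ref{KQW}(2) supplies the action when $N=27$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
Since $\chi(\Sigma^G)\equiv\chi(\Sigma)=2\pmod3$, there is a fixed point. By Theorem \ref{main}, every $g\neq1$ acts on the tangent space there as on $\R^{52}\oplus27\lambda$, with trace $25$. The identity has trace $25+81$. So the trivial representation occurs with multiplicity $25+81/|G|$, which must be an integer. The character then determines the representation. Finally, a compact Lie group of rank $r$ contains $C_3^r$, so $r\le4$.
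\end{proof}

\end{document}
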